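\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\cD{\mathcal{D}}
\def\bR{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Hessian estimates in composite media]{A short proof of the Hessian estimate for non-divergence form elliptic equations in composite media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Xu showed that $W^{2,p}$ solutions of non-divergence form elliptic equations are locally $W^{2,\infty}$ and piecewise $C^2$ if the coefficients and data have piecewise Dini mean oscillation and the interfaces are $C^{1,\mathrm{Dini}}$. Their bounds do not depend on the gaps between the interfaces. We prove this theorem by one iteration at a fixed point, in which the solution itself is approximated in $L^1$. The argument needs no weak-type $(1,1)$ estimate, no adjoint equation, no a priori bound on the Hessian, and no regularization of the coefficients or the interfaces.
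\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\cD\subset\bR^n$, $n\ge2$, be a bounded domain, divided into sub-domains $\cD_1,\dots,\cD_M$ by disjoint compact connected hypersurfaces $\Gamma_1,\dots,\Gamma_{M-1}\subset\cD$. These interfaces are $C^{1,\mathrm{Dini}}$ with characteristics $R_0$ and $\omega_0$ (Definition \ref{def interface}), and they may be arbitrarily close to one another. We write $\Gamma$ for their union and study strong solutions of
\begin{equation}\label{eq}
Lu:=A:D^2u+b\cdot Du+cu=f\quad\text{in }\cD.
\end{equation}
Here $A=(a^{ij})$ is symmetric, $A:D^2u=a^{ij}D_{ij}u$, and for some $0<\delta<1<\Lambda$,
\begin{equation}\label{ell}
\delta I\le A\le\Lambda I,\qquad |b|,\,|c|\le\Lambda.
\end{equation}

Estimates that are uniform in the gaps between the interfaces go back to Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}. They treated divergence form equations by comparison with laminates, that is, with coefficients depending on one variable. For \eqref{eq}, Dong \cite{D12} considered laminar sub-domains, and Xiong \cite{X} obtained piecewise $C^{2,\alpha}$ estimates for $C^{1,\mu}$ interfaces and $\alpha\le\mu/(n(1+\mu))$. Dong and Xu \cite{DX} then reached $C^{1,\mathrm{Dini}}$ interfaces and coefficients whose oscillation is Dini only in the $L^1$ mean.

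The proof in \cite{DX} follows the method of \cite{DK,DEK,DX1}. It first derives a weak-type $(1,1)$ estimate for laminates from a Calder\'on--Zygmund decomposition, the solvability of the adjoint problem, and the De Giorgi--Nash--Moser theorem. It then runs Campanato's iteration on the Hessian in $L^q$, $q<1$, assuming that $u\in C^{1,1}$. Finally, that assumption is removed by smoothing and flattening the interfaces, mollifying the coefficients, and appealing to the regularity theorems of \cite{D12,DEK}.

We give a proof that has none of these steps. Fix a point and a scale, and let $\alpha$ be the mean distance from $A$ to a laminate $\bar A(x^n)$. We approximate $u$ by a function $P$ which is a quadratic polynomial plus a function of $x^n$, and we measure the error $E$ in $L^1$. Two observations make this work. First, the operator $\bar A:D^2$ obeys an $L^1$ estimate that follows from one explicit test function. Second, the term $(A-\bar A):D^2(u-P)$ can be handled by the Cauchy--Schwarz inequality. This costs a factor $\alpha^{1/2}$, which need not be summable over the scales. However, when $f=0$ the $W^{2,2}$ estimate bounds the other factor by $E+\alpha^{1/2}\sup|D^2P|$, so the product is
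\[
\alpha^{1/2}E+\alpha\sup|D^2P|.
\]
The first term is absorbed, and the second carries the full power of $\alpha$.

The only input beyond textbook material is the $W^{2,q}$ theorem of Krylov \cite{K} and Dong \cite{D11}, stated as Theorem \ref{KD} below, on which \cite{DX} also relies. It covers all continuous coefficients and so cannot by itself bound the Hessian. Our iteration follows the pattern of Caffarelli \cite{C}, with laminates in place of constant coefficients as in the works above. For divergence form systems, Nguyen \cite{Ng}, building on Li \cite{Li}, combines an $L^1$ comparison with a discrete Gronwall inequality, under conditions on the $L^p$ mean oscillation with $p>1$. We have not seen the second observation used elsewhere.

A bounded function $g$ has \emph{piecewise Dini mean oscillation} if there is a Dini function $\omega_g$ (Definition \ref{def Dini}) such that every ball $B_r(x)\subset\cD$ with $r\le1$ admits a function $\hat g$, constant on each $\cD_j$, with
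\[
\fint_{B_r(x)}|g-\hat g|\le\omega_g(r).
\]
Let $\cD_\varepsilon=\{x\in\cD:\dist(x,\partial\cD)>\varepsilon\}$. For a fixed $\gamma\in(0,1)$ and a Dini function $\omega$, put
\begin{equation}\label{moduli}
\omega^*(r)=\int_0^1\min\Big\{1,\Big(\frac rs\Big)^\gamma\Big\}\frac{\omega(s)}s\,ds,
\qquad
\sigma(r)=\inf_{0<R\le R_0}\Big\{\omega_0(R)+\frac rR\Big\}.
\end{equation}

\begin{theorem}\label{thm}
Let $\varepsilon,\gamma\in(0,1)$ and $p\in(1,\infty)$. Suppose that $A$, $b$, $c$, and $f\in L^\infty(\cD)$ have piecewise Dini mean oscillation, and that $u\in W^{2,p}(\cD)$ solves \eqref{eq}. Set
\[
\omega=\omega_A+\omega_b+\omega_c+\sigma,\qquad
N=\|u\|_{L^1(\cD)}+\|f\|_{L^\infty(\cD)}+\int_0^1\frac{\omega_f(s)}s\,ds .
\]
Then $u\in C^2(\overline{\cD_j\cap\cD_\varepsilon})$ for every $j$, and $Du$ is Lipschitz in $\cD_\varepsilon$ with constant $CN$. Moreover, let $x\in\cD_\varepsilon$, and take orthonormal coordinates whose last axis is normal to $\Gamma$ at a point nearest to $x$. Then
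\begin{equation}\label{main}
|D_{xx'}u(x)-D_{xx'}u(y)|\le CN\omega^*(|x-y|)+C\omega_f^*(|x-y|)
\end{equation}
for all $y\in\cD_\varepsilon$, where either one-sided value may be used on $\Gamma$. The constant $C$ depends only on $n,M,p,\gamma,\delta,\Lambda,\varepsilon,R_0,\omega_0,\omega_A,\omega_b$, and $\omega_c$.
\end{theorem}

The H\"older case, with the exponent of \cite[Corollary 1.2]{DX}, follows at once.

\begin{corollary}\label{coro}
Suppose in addition that the interfaces are $C^{1,\mu}$, $0<\mu\le1$, and that $A,b,c,f\in C^\alpha(\overline\cD_j)$ for all $j$, with $0<\alpha\le\mu/(1+\mu)$. Then the right-hand side of \eqref{main} may be replaced by
\[
C|x-y|^\alpha\Big(\|u\|_{L^1(\cD)}+\max_j\|f\|_{C^\alpha(\overline\cD_j)}\Big).
\]
\end{corollary}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.1]{DX}. The estimate there is written in terms of $\int_0^r\tilde\omega_g(t)\,dt/t$ for $g=A,f$, where for some $\kappa\in(0,1)$,
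\[
\tilde\omega_g(t)=\sum_{i\ge1}\kappa^{i\gamma}(\omega_g+\omega_1)(\min\{\kappa^{-i}t,1\}),\qquad \omega_1(r)=\omega_0(2r+R),
\]
and $R$ is defined by $\int_0^R\omega_0'(2r+s)s\,ds=3r/2$. The last relation gives $r/R\le\omega_1(r)$, whence $\sigma\le C\omega_1$. Termwise integration gives $(\omega_g+\omega_1)^*(r)\le\kappa^{-\gamma}\int_0^r\tilde\omega_g(t)\,dt/t$. So \eqref{main} implies that estimate, once two omissions in its statement are repaired.

First, the constant also depends on $\gamma$ and $\omega_A$, as it does in \cite[Lemma 3.3]{DX}. Second, when $b$ or $c$ is present, $\omega_b+\omega_c$ must be added to $\omega_A$. These moduli occur in the last step of the proof in \cite{DX} and cannot be dropped. Indeed, in $B_{1/4}$ with smooth interfaces, take
\[
A=I,\quad b=0,\quad f=0,\quad u=1+|x|^2(\log|x|)^{-2},\quad c=-\Delta u/u.
\]
Then $c$ is Dini continuous, while $D^2u(y)-D^2u(0)=(2+o(1))(\log|y|)^{-2}I$ as $y\to0$. Without $\omega_c$ the estimate would make $D_{xx'}u$ H\"older continuous at $0$.

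We do not revisit the further results of \cite{DX} on adjoint solutions, $W^{2,1}$ solutions, and weighted weak-type bounds.
\end{remark}

Section \ref{prelim} contains the geometry of the interfaces and two lemmas on linear equations. Theorem \ref{thm} and Corollary \ref{coro} are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}

We write $x=(x',x^n)$ and use the Euclidean norm for vectors and matrices. For a unit vector $\nu$, let $\Pi_\nu=I-\nu\otimes\nu$. When $\nu=e_n$, the matrix $D_{xx'}u=(D_{ij}u)_{i\le n,\,j<n}$ is identified with $D^2u\,\Pi_\nu$. Since $A\nu\cdot\nu\ge\delta$, every symmetric matrix $X$ satisfies
\begin{equation}\label{alg}
|X|\le C\big(|X\Pi_\nu|+|A:X|\big).
\end{equation}

Let $Q_r=\{|x'|<r,\ |x^n|<r\}$, and let $Q_r(x,\nu)$ be the congruent cylinder with center $x$ and axis $\nu$. We define the slice average and the tangential oscillation of $g$ by
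\[
g_r(x^n)=\fint_{|y'|<r}g(y',x^n)\,dy',\qquad \osc(g;Q_r)=\fint_{Q_r}|g-g_r|.
\]
Slice averaging preserves \eqref{ell} and is a contraction in $L^1$. Hence, for any function $\bar g$ of $x^n$ and any $\kappa\in(0,1)$,
\begin{equation}\label{slice}
\osc(g;Q_r)\le2\fint_{Q_r}|g-\bar g|,\qquad
\fint_{-\kappa r}^{\kappa r}|g_{\kappa r}-g_r|\,dx^n\le\kappa^{-n}\osc(g;Q_r).
\end{equation}

\begin{definition}\label{def Dini}
A \emph{Dini function} is a bounded measurable $\omega:(0,1]\to[0,\infty)$ with $\int_0^1\omega(s)\,ds/s<\infty$. Monotonicity is not required.
\end{definition}

The function $\omega^*$ is continuous and nondecreasing, $\omega^*(0+)=0$, and $\omega^*(tr)\le t^\gamma\omega^*(r)$ for $t\ge1$.

\begin{definition}\label{def interface}
Let $R_0\in(0,1)$ and let $\omega_0$ be a positive, increasing, concave Dini function. We require that for each $i$ and each $z\in\Gamma_i$ there are orthonormal coordinates centered at $z$ in which
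\[
\Gamma_i\cap B_{R_0}=\{y\in B_{R_0}:y^n=\varphi(y')\},
\]
where $\varphi$ is $C^1$ on $\{|y'|<R_0\}$ and $D\varphi$ has modulus of continuity $\omega_0$.
\end{definition}

The function $\sigma$ in \eqref{moduli} is increasing and concave, being an infimum of affine functions. Taking $R=R_0\sqrt r$ shows that it is a Dini function. The concavity of $\omega_0$ and of $\sigma$ gives, for $r\le1$,
\begin{equation}\label{sigma}
\sqrt r\le C\sigma(r),\qquad \sigma(r)\le\sigma^*(r),\qquad r^\gamma\le C\sigma^*(r).
\end{equation}

\subsection{Properties of the interfaces and the coefficients}

Let $\nu(z)$ be a unit normal at $z\in\Gamma$. In the coordinates of Definition \ref{def interface}, the function $\rho(y)=(y^n-\varphi(y'))/\sqrt{1+|D\varphi(0)|^2}$ vanishes in $B_{R_0}(z)$ exactly on $\Gamma_i$. For a suitable sign of $\nu(z)$, it satisfies $|D\rho(y)-\nu(z)|\le\omega_0(|y-z|)$. Since $\min\{1,\omega_0\}\le\sigma$, it follows that
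\begin{equation}\label{flat}
|(y-z)\cdot\nu(z)|\le|y-z|\,\sigma(|y-z|)\quad\text{for }y\in\Gamma_i\cap B_{R_0}(z).
\end{equation}

The next two lemmas express the observation of \cite{LV} that nearby interfaces are nearly parallel because they cannot cross. See \cite{DX1} for the Dini case.

\begin{lemma}\label{normals}
For all $z,\tilde z\in\Gamma$ we have $|\Pi_{\nu(z)}-\Pi_{\nu(\tilde z)}|\le C\sigma(|z-\tilde z|)$.
\end{lemma}

\begin{proof}
Let $r=|z-\tilde z|$ and $R\le R_0$, and let $\tau$ be a unit tangent vector at $\tilde z$. It suffices to show that
\begin{equation}\label{angle}
|\nu(z)\cdot\tau|\le3\omega_0(R)+8r/R.
\end{equation}
We may assume that $\omega_0(R)\le1$ and $r\le R/4$. Lifting a segment to the graph at $\tilde z$, we get a curve $\ell(t)$, $|t|\le R/4$, on the interface through $\tilde z$, with $\ell(0)=\tilde z$ and $|\ell'-\tau|\le\omega_0(R)$. This curve stays in $B_R(z)$, and $g=\rho\circ\ell$ satisfies
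\[
|g(0)|\le2r,\qquad |g'-\nu(z)\cdot\tau|\le3\omega_0(R).
\]
If \eqref{angle} failed, $g(R/4)$ and $g(-R/4)$ would have opposite signs. But two interfaces are equal or disjoint, so $g$ vanishes everywhere or nowhere.
\end{proof}

Let $d(x)=\dist(x,\Gamma)$. We call $\nu$ \emph{admissible at $x$} if $\nu=\nu(z)$ for some $z\in\Gamma$ with $|x-z|\le3d(x)$. (If $M=1$, then $d\equiv\infty$, every direction is admissible, and any coordinates may be used in Theorem \ref{thm}.)

\begin{lemma}\label{oscillation}
Let $g$ have piecewise Dini mean oscillation. If $\nu$ is admissible at $x$, $4r\le R_0$, and $B_{4r}(x)\subset\cD$, then
\[
\osc(g;Q_r(x,\nu))\le C\int_{2r}^{4r}\big(\omega_g(s)+\|g\|_{L^\infty}\sigma(s)\big)\frac{ds}s,\qquad C=C(n,M).
\]
\end{lemma}

\begin{proof}
Take $x=0$ and $\nu=\nu(z)=e_n$. If $\Gamma_i$ meets $Q_r$ at a point $\tilde z$, then $d(0)\le2r$ and $|z-\tilde z|\le8r$. By \eqref{flat} and Lemma \ref{normals}, $\Gamma_i\cap Q_r$ lies in the slab $|y^n-\tilde z^n|\le Cr\sigma(r)$. Remove these slabs, fewer than $M$ in number, from $Q_r$. What is left is a union of cylinders $\{|y'|<r\}\times J$, each contained in a single $\cD_j$.

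For $s\in[2r,4r]$, let $\hat g$ be the piecewise constant approximation of $g$ in $B_s$. By truncation we may assume that $|\hat g|\le\|g\|_{L^\infty}$. The function equal to $\hat g$ off the slabs and to $0$ on them depends only on $y^n$. Thus \eqref{slice} gives $\osc(g;Q_r)\le C\omega_g(s)+C\|g\|_{L^\infty}\sigma(r)$. Now average in $s$.
\end{proof}

We also recall that such a $g$ has a representative in $\cD_j$ which is continuous on $\overline\cD_j\cap\cD$; cf.\ \cite{S}. Indeed, for $x$ in a compact subset of this set and small $r$, we have $|\cD_j\cap B_r(x)|\ge c_0r^n$ with some $c_0>0$. The means $m_k(x)$ of $g$ over $\cD_j\cap B_{2^{-k}}(x)$ are continuous in $x$ and satisfy
\[
|m_{k+1}-m_k|\le Cc_0^{-1}\int_{2^{-k}}^{2^{1-k}}\omega_g(s)\frac{ds}s
\]
for large $k$, so they converge uniformly. This fact will be used only qualitatively.

\subsection{Auxiliary lemmas}

We say that $A$ is \emph{$\theta$-laminar} on a ball $B$ if there are a unit vector $\nu$ and a measurable symmetric $\bar A(t)$, with $\delta I\le\bar A\le\Lambda I$, such that $\fint_B|A(y)-\bar A(y\cdot\nu)|\,dy\le\theta$. The following is a special case of \cite[Theorem 2.5]{D11}. For $q>2$ it is due to Krylov \cite{K}.

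\begin{theorem}\label{KD}
For $q\in(1,\infty)$ there is $\theta=\theta(n,q,\delta,\Lambda)>0$ with the following property. Let \eqref{ell} hold in $\bR^n$, and let $A$ be $\theta$-laminar on all balls of radius less than $r_1$. Then for $\lambda\ge\lambda_0$ the map $L-\lambda:W^{2,q}(\bR^n)\to L^q(\bR^n)$ has an inverse of norm at most $C$. Here $\lambda_0$ and $C$ depend only on $n,q,\delta,\Lambda$, and $r_1$.
\end{theorem}

We use it in its usual interior form.

\begin{lemma}\label{interior}
Let $1<p\le q<\infty$. There are $\theta>0$ and $C$, depending only on $n,p,q,\delta,\Lambda$, such that if $A$ is $\theta$-laminar on all balls in $Q_1$ and $w\in W^{2,p}_{\rm loc}(Q_1)$, then
\[
\|w\|_{W^{2,q}(Q_{1/2})}\le C\big(\|Lw\|_{L^q(Q_1)}+\|w\|_{L^1(Q_1)}\big).
\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. Extend $b$ and $c$ by zero, and replace $A$ by $\chi A+(1-\chi)I$, where $\chi\in C_0^\infty(Q_{7/8})$, $0\le\chi\le1$, and $\chi=1$ on $Q_{3/4}$. Freezing $\chi$ shows that the new matrix is $2\theta$-laminar on all sufficiently small balls in $\bR^n$. Choose $p=q_0\le\dots\le q_J=q$ with $1/q_j-1/q_{j+1}<1/n$. Fix $\theta$ and $\lambda$ so that Theorem \ref{KD} applies to $tL+(1-t)\Delta$ for all these exponents and all $t\in[0,1]$.

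By the method of continuity, $L-\lambda$ maps $W^{2,q_j}\cap W^{2,q_{j+1}}$ onto $L^{q_j}\cap L^{q_{j+1}}$. If $w\in W^{2,q_j}_{\rm loc}(Q_{3/4})$ and $\zeta\in C_0^\infty(Q_{3/4})$, then $(L-\lambda)(\zeta w)$ lies in the latter space by Sobolev's inequality. Uniqueness gives $\zeta w\in W^{2,q_{j+1}}$. Hence $w\in W^{2,q}_{\rm loc}(Q_{3/4})$.

For $1/2\le s<t\le2/3$, a cut-off and the Gagliardo--Nirenberg inequality now give, with some $m=m(n,q)$,
\begin{align*}
\|w\|_{W^{2,q}(Q_s)}&\le C\|Lw\|_{L^q(Q_1)}+C(t-s)^{-2}\|w\|_{W^{1,q}(Q_t)}\\
&\le\tfrac12\|w\|_{W^{2,q}(Q_t)}+C\|Lw\|_{L^q(Q_1)}+C(t-s)^{-m}\|w\|_{L^1(Q_1)}.
\end{align*}
The standard iteration \cite[Ch.~V, Lemma 3.1]{G} removes the first term.
\end{proof}

The next lemma takes the place of the weak-type estimate. Writing a laminate operator in divergence form is a device of \cite{D11,DX}. The test function is a weighted version of the one familiar from $L^1$ theory \cite{BS}.

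\begin{lemma}\label{comparison}
Let $\bar A=\bar A(x^n)$ be symmetric with $\delta I\le\bar A\le\Lambda I$, and let $w\in W^{2,2}(Q_1)$. There is $h\in W^{2,2}_{\rm loc}(Q_1)\cap C^1(Q_{1/8})$ with $\bar A:D^2h=0$ such that
\[
\|w-h\|_{L^1(Q_1)}\le C\|\bar A:D^2w\|_{L^1(Q_1)},\qquad
\|D_{xx'}h\|_{C^{0,1}(Q_{1/8})}\le C\|h\|_{L^1(Q_1)},
\]
where $C=C(n,\delta,\Lambda)$.
\end{lemma}

\begin{proof}
Dividing by $\bar a^{nn}$, we may assume that $\bar a^{nn}=1$. Then $\bar A:D^2w=D_i(e^{ij}D_jw)$, where
\[
e^{ij}=\bar a^{ij},\quad e^{in}=2\bar a^{in},\quad e^{nj}=0\quad(i,j<n),\qquad e^{nn}=1.
\]
The symmetric part of $(e^{ij})$ is $\bar A$. By the Lax--Milgram lemma there is $v\in W^{1,2}_0(Q_1)$ with $D_i(e^{ij}D_jv)=\bar A:D^2w$. Test this equation with $\phi\,\Phi'(v)$, where $\phi=1-(x^n)^2$ and $\Phi(v)=\sqrt{v^2+t^2}-t$, $t>0$. Since $|\phi\,\Phi'|\le1$, $\Phi''\ge0$, and $e^{nj}D_jv=D_nv$, we find
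\[
\int|\bar A:D^2w|\ge\int\phi\,\Phi''(v)\,e^{ij}D_ivD_jv+\int D_n\phi\,D_n\Phi(v)\ge2\int\Phi(v).
\]
Letting $t\to0$ gives the first estimate for $h=w-v$.

The function $h$ is a weak solution of $D_i(e^{ij}D_jh)=0$. By difference quotients and Caccioppoli's inequality, $D_{x'}h\in W^{1,2}_{\rm loc}$ solves the same equation, and the equation then shows that $D_{nn}h\in L^2_{\rm loc}$. By induction, $h$ and all its $x'$-derivatives are $W^{2,2}_{\rm loc}$ solutions of $\bar A:D^2g=0$. Lemma \ref{interior} with $p=2$, $q=2n$ gives
\[
\|g\|_{C^1(Q_{r/2})}\le C\|g\|_{L^1(Q_r)},\qquad 1/4\le r\le1,
\]
for each of them. Applying this to $h$, $D_{x'}h$, and $D_{x'}^2h$ in turn, we bound $D_{xx'}h$ and $DD_{x'}^2h$ in $Q_{1/8}$. The remaining derivatives $D_{nn}D_{x'}h$ are bounded by means of the equation for $D_{x'}h$.
\end{proof}

\section{Proofs of Theorem \ref{thm} and Corollary \ref{coro}}\label{proofs}

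\subsection{Proof of Theorem \ref{thm}}

We begin with an equation without lower-order terms:
\begin{equation}\label{model}
u\in W^{2,2}(Q_r),\qquad A:D^2u=F,\qquad |F|\le K\quad\text{in }Q_r.
\end{equation}
An \emph{$r$-profile} is the sum $P$ of a polynomial of degree at most two and a $C^{1,1}$ function of $x^n$ such that
\[
A_r:D^2P=F_r\quad\text{in }Q_r.
\]
The matrix $H(P):=D_{xx'}P$ is constant, and the equation just prescribes $D_{nn}P$ as a bounded function of $x^n$. So there is an $r$-profile with any given $P(0)$, $DP(0)$, and $H(P)$, provided that the tangential block of $H(P)$ is symmetric. By \eqref{alg},
\begin{equation}\label{profile}
|D^2P|\le C\big(|H(P)|+K\big).
\end{equation}
We measure the error by $E(P,r)=r^{-2}\fint_{Q_r}|u-P|$.

\begin{lemma}\label{step}
There are $\kappa\in(0,1/16)$, $\theta\in(0,1)$, and $C$, depending only on $n,\delta,\Lambda,\gamma$, with the following property. Assume that \eqref{model} holds, that $A$ is $\theta$-laminar on all balls in $Q_r$, and that $\alpha:=\osc(A;Q_r)\le\theta$. Then for each $r$-profile $P$ there is a $\kappa r$-profile $P'$ with
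\[
E(P',\kappa r)\le\kappa^\gamma E(P,r)+CS,\qquad |H(P')-H(P)|\le C\big(E(P,r)+S\big),
\]
where $S=\alpha\,(|H(P)|+K)+\osc(F;Q_r)$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Put $E=E(P,1)$ and $T=|H(P)|+K$, so that $\alpha T\le S\le CT$. Until the last paragraph of the proof, constants do not depend on $\kappa$ or $\theta$.

The function $w=u-P$ satisfies
\[
A:D^2w=G:=(F-F_1)-(A-A_1):D^2P.
\]
By \eqref{profile}, $\|G\|_{L^1(Q_1)}\le CS$ and $\|G\|_{L^\infty(Q_1)}\le CT$. For small $\theta$, Lemma \ref{interior} with $p=q=2$ therefore gives
\[
\|D^2w\|_{L^2(Q_{1/2})}\le C\big(E+(ST)^{1/2}\big).
\]
Likewise $\|A-A_1\|_{L^2(Q_1)}\le C\alpha^{1/2}$. Since $A_1:D^2w=G-(A-A_1):D^2w$ and $\alpha T\le S$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{key}
\|A_1:D^2w\|_{L^1(Q_{1/2})}\le CS+C\alpha^{1/2}\big(E+(ST)^{1/2}\big)\le C\big(\alpha^{1/2}E+S\big).
\end{equation}
Lemma \ref{comparison}, applied in $Q_{1/2}$, now provides $h$ with $A_1:D^2h=0$ and
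\begin{equation}\label{h}
\|w-h\|_{L^1(Q_{1/2})}\le C\big(\alpha^{1/2}E+S\big),\qquad
\|D_{xx'}h\|_{C^{0,1}(Q_{1/16})}\le C(E+S).
\end{equation}

Let $P'$ be the $\kappa$-profile for which $V=P+h-P'$, $DV$, and $D_{xx'}V$ vanish at $0$. By \eqref{h},
\[
|H(P')-H(P)|=|D_{xx'}h(0)|\le C(E+S),\qquad |D_{xx'}V|\le C\kappa(E+S)\quad\text{in }Q_\kappa.
\]
In particular, $|D^2P'|\le C(T+E)$ by \eqref{profile}. Moreover, in $Q_\kappa$,
\[
A_1:D^2V=(F_1-F_\kappa)+(A_\kappa-A_1):D^2P'=:m(x^n),
\]
and \eqref{slice} shows that $\fint_{-\kappa}^\kappa|m|\le C\kappa^{-n}(S+\alpha E)$. By \eqref{alg},
\[
|D_{nn}V|\le C\kappa(E+S)+C|m(x^n)|\quad\text{in }Q_\kappa.
\]
Integrating first from $0$ to $(x',0)$ and then vertically, we bound $DV$ and hence $V$:
\[
\kappa^{-2}\sup_{Q_\kappa}|V|\le C\kappa^{-1}\sup_{Q_\kappa}|DV|\le C\kappa(E+S)+C\kappa^{-n}(S+\alpha E).
\]

Since $u-P'=(w-h)+V$, this and \eqref{h} give
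\[
E(P',\kappa)\le C_0\big(\kappa+\kappa^{-n-2}\theta^{1/2}\big)E+C_0\kappa^{-n-2}S,\qquad C_0=C_0(n,\delta,\Lambda).
\]
Choose $\kappa$ with $C_0\kappa\le\kappa^\gamma/2$, and then $\theta$ with $C_0\kappa^{-n-2}\theta^{1/2}\le\kappa^\gamma/2$.
\end{proof}

We return to the setting of Theorem \ref{thm}, where we may assume that $p\le2$. From now on $C$ depends on the quantities listed in the theorem. Fix $\kappa$ and $\theta$ so that Lemma \ref{step} holds and Lemma \ref{interior} holds with $q=2n$. By Lemma \ref{oscillation} there is $r_0\le\min\{\varepsilon/32,R_0/8\}$, depending on the same quantities, such that for all $x\in\cD_{\varepsilon/2}$ and all $\nu$ admissible at $x$,
\begin{itemize}
\item $\osc(A;Q_r(x,\nu))\le\theta$ for $r\le r_0$;
\item $A$ is $\theta$-laminar on every ball in $Q_{2r_0}(x,\nu)$.
\end{itemize}
For the second property, apply Lemma \ref{oscillation} at the center of the ball. Lemma \ref{interior}, after a dilation, and Morrey's inequality give
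\begin{equation}\label{start}
\|u\|_{W^{2,2n}(Q_{r_0}(x,\nu))}+\|u\|_{C^{1,1/2}(Q_{r_0}(x,\nu))}\le CN.
\end{equation}
Thus \eqref{model} holds in $Q_{r_0}(x,\nu)$ with $F=f-b\cdot Du-cu$ and $K=CN$.

Put $\psi=N\omega^*+\omega_f^*$. Let $u^{(r)}=u*\eta_r$, where $\eta_r=r^{-n}\eta(\cdot/r)$ and $\eta\in C_0^\infty(B_1)$ is a fixed nonnegative function with integral one.

\begin{lemma}\label{point}
For each $x\in\cD_{\varepsilon/2}$ and each $\nu$ admissible at $x$, there is a matrix $H(x,\nu)$ with $|H(x,\nu)|\le CN$ such that
\[
|D^2u^{(r)}(y)\,\Pi_\nu-H(x,\nu)|\le C\psi(r)\quad\text{whenever }|y-x|\le r\le r_0/2.
\]
\end{lemma}

\begin{proof}
Take $x=0$ and $\nu=e_n$. Let $r_k=\kappa^kr_0$, $\alpha_k=\osc(A;Q_{r_k})$, and $\beta_k=\osc(F;Q_{r_k})$. Compare $F$ in $Q_r$ with $f_r-b_r\cdot Du(0)-c_ru(0)$. By \eqref{slice} and \eqref{start},
\[
\osc(F;Q_r)\le2\osc(f;Q_r)+CN\big(\osc(b;Q_r)+\osc(c;Q_r)+\sqrt r\big).
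\]
Lemma \ref{oscillation} and \eqref{sigma} therefore give
\begin{equation}\label{data}
\alpha_k\le C\int_{2r_k}^{4r_k}\omega(s)\frac{ds}s,\qquad
\beta_k\le C\int_{2r_k}^{4r_k}\big(N\omega(s)+\omega_f(s)\big)\frac{ds}s.
\end{equation}
The intervals are disjoint, so $\sum\alpha_k\le C$ and $\sum\beta_k\le CN$.

Start from the $r_0$-profile $P_0$ for which $P_0(0)$, $DP_0(0)$, and $H(P_0)$ vanish, and let Lemma \ref{step} produce $r_k$-profiles $P_k$. Write $E_k=E(P_k,r_k)$, $H_k=H(P_k)$, and $S_k=\alpha_k(|H_k|+K)+\beta_k$. Then $E_0\le CN$ and
\begin{equation}\label{rec}
E_{k+1}\le\kappa^\gamma E_k+CS_k,\qquad |H_{k+1}-H_k|\le C(E_k+S_k).
\end{equation}
Summing the first inequality and inserting the result in the second, we obtain
\begin{equation}\label{sum}
|H_l-H_k|\le CE_k+C\sum_{j=k}^{l-1}S_j,\qquad l>k.
\end{equation}
For $k=0$ this gives $|H_l|\le CN+C\sum_{j<l}\alpha_j|H_j|$. By the discrete Gronwall inequality,
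\[
|H_l|\le CN\prod_j(1+C\alpha_j)\le CN.
\]
Hence $S_j\le CN\alpha_j+\beta_j$ is summable. By \eqref{rec} and \eqref{sum}, $H_k$ converges to a limit $H=H(x,\nu)$, and
\[
E_k+|H-H_k|\le CN\kappa^{k\gamma}+C\sum_{j\ge0}\min\{1,(r_k/r_j)^\gamma\}S_j\le C\psi(r_k).
\]
The last step uses \eqref{data} and \eqref{sigma}.

Finally, let $|y|\le r\le r_0/2$ and choose $k$ with $r_{k+1}<2r\le r_k$. Then $B_r(y)\subset Q_{r_k}$, and
\[
|D_{xx'}u^{(r)}(y)-H_k|=\big|\big((u-P_k)*D_{xx'}\eta_r\big)(y)\big|\le CE_k.
\]
Since $\psi(r_k)\le C\psi(r)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We use the piecewise continuous representatives of $A$ and $F$. Let $\mathcal L$ be the set of Lebesgue points of $D^2u$ in $\cD_{\varepsilon/2}\setminus\Gamma$ at which $A:D^2u=F$. It has full measure in $\cD_{\varepsilon/2}$. Letting $r\to0$ in Lemma \ref{point}, we get
\begin{equation}\label{leb}
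H(y,\nu)=D^2u(y)\,\Pi_\nu\quad\text{for }y\in\mathcal L\text{ and }\nu\text{ admissible at }y.
\end{equation}
By \eqref{alg}, $|D^2u|\le CN$ a.e.\ in $\cD_{\varepsilon/2}$. Together with \eqref{start}, this shows that $Du$ is Lipschitz in $\cD_\varepsilon$ with constant $CN$.

Fix $x\in\overline{\cD_\varepsilon}$, a point $z\in\Gamma$ nearest to $x$, and $\nu=\nu(z)$. We claim that
\begin{equation}\label{claim}
|D^2u(y)\,\Pi_\nu-H(x,\nu)|\le C\psi(|x-y|)\quad\text{for all }y\in\mathcal L\setminus\{x\}.
\end{equation}
Since $N\le C\psi(r_0/2)$, we may assume that $r:=|x-y|\le r_0/2$. There is a direction $\nu'$, admissible at $y$, with
\[
|\Pi_\nu-\Pi_{\nu'}|\le C\sigma(r).
\]
Indeed, if $2r\le d(x)$, then $|y-z|\le\frac32d(x)\le3d(y)$, and we take $\nu'=\nu$. Otherwise, a point $\tilde z\in\Gamma$ nearest to $y$ satisfies $|z-\tilde z|\le6r$, and Lemma \ref{normals} allows us to take $\nu'=\nu(\tilde z)$.

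The matrix $X=D^2u(y)-D^2u^{(r)}(y)$ satisfies $|X|\le CN$. By \eqref{leb} and Lemma \ref{point} at $y$, we also have $|X\Pi_{\nu'}|\le C\psi(r)$. Hence, by \eqref{sigma},
\[
|X\Pi_\nu|\le C\psi(r)+CN\sigma(r)\le C\psi(r),
\]
and Lemma \ref{point} at $x$ gives \eqref{claim}.

Now suppose that $x\in\overline{\cD_j\cap\cD_\varepsilon}$, and let $y,\tilde y\to x$ within $\mathcal L\cap\cD_j$. For $Y=D^2u(y)-D^2u(\tilde y)$ we have $Y\Pi_\nu\to0$ by \eqref{claim}, and
\[
A(y):Y=F(y)-F(\tilde y)+\big(A(\tilde y)-A(y)\big):D^2u(\tilde y)\to0.
\]
So $Y\to0$ by \eqref{alg}. Thus the restriction of $D^2u$ to $\mathcal L\cap\cD_j$ has a limit at every point of $\overline{\cD_j\cap\cD_\varepsilon}$, and therefore $u\in C^2(\overline{\cD_j\cap\cD_\varepsilon})$. By continuity, \eqref{claim} holds for all $y\in\cD_\varepsilon$, and $H(x,\nu)=D^2u(x)\,\Pi_\nu$, with either one-sided value on $\Gamma$. This is \eqref{main}.
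\end{proof}

\subsection{Proof of Corollary \ref{coro}}

Here we may take $\omega_0(R)=CR^\mu$ and $\omega_g(r)=Cr^\alpha\max_j\|g\|_{C^\alpha(\overline\cD_j)}$ for $g=A,b,c,f$. The choice $R=R_0r^{1/(1+\mu)}$ in \eqref{moduli} gives $\sigma(r)\le Cr^{\mu/(1+\mu)}\le Cr^\alpha$ for $r\le1$. For $\gamma\in(\alpha,1)$, the operation $\omega\mapsto\omega^*$ takes $r^\alpha$ to a function bounded by $Cr^\alpha$. The corollary now follows from \eqref{main}. \qed

\end{document}
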